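# Symmetric Rauzy induction in every order, and the dimension of the set of thin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skripchenko proved that the Rauzy induction takes a symmetric interval identification system of order three back to a symmetric system, unless a hole appears. We extend this to every order, using a single explicit renormalization step. We then show that this renormalization almost always stops. For every order $n\ge3$, the systems of thin type form a set of positive Hausdorff codimension, both among symmetric balanced systems and among all balanced systems. The codimension is bounded below independently of $n$.

## 1. Introduction

### Definitions

We follow [D, S]. A *system* $S$ of order $n$ consists of a support $[0,L]$ and $n$ pairs of subintervals $[a_i,b_i]\leftrightarrow[c_i,d_i]$. We name the intervals so that $a_i\le c_i$, and call them *left* and *right*. Their common length is $l_i>0$, and their translation is $t_i=c_i-a_i$.

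Join $x$ to $x+t_i$ by an edge for every $x\in[a_i,b_i]$. The components of this graph are the *orbits*. A *hole* is a point lying in none of the $2n$ intervals. The system is

- *balanced* if $\sum l_i=L$, $\min a_i=0$ and $\max d_i=L$;
- *symmetric* if $a_i+d_i=L$ for all $i$;
- *special* if it is balanced and symmetric, and $a_1=a_2=0$.

Special systems have free coordinates $l_1,\dots,l_n,t_3,\dots,t_n$. They are *generic* if these coordinates are rationally independent.

Two systems are *equivalent* if, after a translation, some common interval $J$ meets every orbit of both, and corresponding orbits are homotopy equivalent by maps that fix $J$ and are finite-to-one on vertices. A system is *thin* if it is equivalent to systems with arbitrarily short support.

The *right Rauzy induction* uses two moves.

- An *admissible transmission* shifts by $-t_i$ an interval of another pair that is contained in $[c_i,d_i]$, where $d_i=L$. The transmitted interval need not end at $L$.
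- A *reduction* applies when only $[c_i,d_i]$ contains $L$. It cuts that interval and the support back to the nearest endpoint lying in $(c_i,d_i)$, and shortens $[a_i,b_i]$ accordingly.

A *generalized iteration* is a run of moves in which only one pair is reduced.

We need two more notions. Pairs $i\ne j$ form a *square* if, for all $x$ in some interval, the points $x,\ x+t_i,\ x+t_i+t_j,\ x+t_j$ form a 4-cycle whose edges come alternately from these two pairs. Following [GLP], put
$$e(S)=\int_0^L\frac{dx}{\#\operatorname{orbit}(x)} .$$
This is the measure of the set of least points of finite orbits. It is at most the length of any interval meeting every orbit, so **thin systems have $e=0$**.

### Previous results

Dynnikov [D] reduced the genus three case of Novikov's problem on plane sections of triply periodic surfaces to systems of order three. Skripchenko [S, Theorem 1] proved that at most three generalized iterations take a generic special system of order three to a special system or to a system with a hole.

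The following results concern the size of the set of thin systems.

- In the symmetric subfamily $n=3$, $a_1=a_2=a_3=0$, this set is the Rauzy gasket. It has measure zero (Levitt and Yoccoz [L]) and dimension less than two (Avila, Hubert and Skripchenko [AHS]). For sharper results see [PS, J].
- For the symmetric genus three problem, measure zero is due to Dynnikov, Hubert, Mercat, Paris-Romaskevich and Skripchenko [DHMPS]. I know this preprint only through announcements and citations, and nothing below relies on it.
- For general order, Dynnikov and Skripchenko [DS, Proposition 14] proved that thinness is unstable under perturbation when balancedness is the only integral relation among the parameters.

I know of no earlier measure or dimension bound for the full symmetric family of any order $n\ge4$, or for the full balanced family of any order $n\ge3$.

### New results

For a symmetric system, call the pair $w$ with the largest $b_w$ the *winner*. When $l_w>t_w$, define a symmetric system $RS$ by
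$$L'=L-t_w,\qquad (l_w',t_w')=(l_w-t_w,\ t_w),\qquad (l_j',t_j')=(l_j,\ |t_j-t_w|)\quad(j\ne w).\tag{1}$$

**Theorem 1.** Let $S$ be a generic special system of any order $n\ge3$, without a hole.

(a) $RS$ is defined, and is a generic special system equivalent to $S$.

(b) Finitely many moves of the right Rauzy induction take $S$ to a special system with shorter support, or to a system with a hole or a square. For $n=3$, three generalized iterations suffice and the square alternative is not needed.

(c) The following are equivalent: $S$ is thin; $e(S)=0$; no iterate $R^kS$ has a hole or a square. In this case the right Rauzy induction can be run so that it passes through infinitely many special systems, whose supports shrink to a point.

**Theorem 2.** There is an absolute constant $\delta>0$ with the following property. Let $n\ge3$, and consider one of these families of systems of order $n$:

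| Family | Dimension $d$ |
|---|---|
| special | $2n-2$ |
| symmetric and balanced | $2n-1$ |
| balanced | $3n-2$ |

The systems with $e=0$, and hence the thin systems, form a set of Hausdorff dimension at most $d-\delta$.

Thus, outside a set of positive codimension, $R$ produces a hole or a square in finitely many steps. The hypothesis $n\ge3$ is necessary, since generic special systems of order two are irrational rotations. Theorem 2 is an analogue, for systems, of the upper bound conjectured by Maltsev and Novikov (see [AHS]). We make no claim about individual periodic surfaces.

## 2. Basic properties of $e$

Call a system *independent* if $t_1,\dots,t_n$ are rationally independent. Generic special systems are independent. We measure the distance between systems by the largest displacement of an endpoint.

**Lemma 3.** The function $e$ is continuous at every independent system. It is $\frac13$-Hölder on every bounded set of independent systems of order $n$.

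*Proof.* Let $S,S'$ be at distance $\varepsilon$. Suppose that neither translation vector satisfies a nontrivial integer relation of $\ell^1$-norm at most $2N$.

Suppose the $S$-orbit of $x$ has at most $N$ points. They have unique expressions $x+v\cdot t$ with $v\in\mathbb Z^n$ and $|v|_1<N$, and an edge of pair $i$ changes $v$ by the $i$-th basis vector. If all these points are farther than $(2N+1)\varepsilon$ from all endpoints, then the points $x+v\cdot t'$ are distinct and lie in the corresponding intervals of $S'$ and in no others. They therefore form the $S'$-orbit of $x$.

The excluded $x$ have measure $O(N^2\varepsilon)$, and the same holds with $S,S'$ exchanged. Orbits with more than $N$ points contribute $O(1/N)$ to $e$. Hence
$$|e(S)-e(S')|=O(N^2\varepsilon+1/N).$$
If $S$ is independent, this applies for each fixed $N$ to all sufficiently close $S'$, which gives continuity. If both systems are independent, take $N=\lceil\varepsilon^{-1/3}\rceil$. ∎

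When all endpoints lie in $u\mathbb Z$, divide the support into cells of length $u$. The pairs define a *cell graph* with $L/u$ vertices and $\sum l_i/u$ edges, and $e$ is $u$ times its number of components. Approximation by rational systems and Lemma 3 give the following facts for independent systems.

**(E1)** Lengthening a pair by $s$, with the support and translations fixed, changes $e$ by at most $s$.

**(E2)** A balanced system with a hole or a square has $e>0$.

For a hole, (E2) is clear. For a square, choose a short interval $J$ of the points $x$ in its definition, with $|J|<t_j$. The edges of pair $i$ starting in $J$ can all be removed without changing the orbits, and this persists in nearby rational systems. Counting vertices and edges gives $e\ge L-\sum l_i+|J|=|J|$ in the limit.

## 3. Proof of Theorem 1

### The step $R$

**Lemma 4.** Let $S$ be symmetric and without a hole, with all $t_i>0$ and $l_w>t_w$. Then $RS$ is a system equivalent to $S$, and $e(RS)=e(S)$.

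*Proof.* Take disjoint copies of $P=[0,b_w]$ and $Q=[c_w,L]$. By the choice of $w$ and symmetry, all left intervals fit in $P$ and all right intervals fit in $Q$. Place them there. Add one extra pair, identifying the two copies of $[c_w,b_w]$. Contracting the edges of the extra pair gives back $S$.

Contract the edges of pair $w$ instead. This shifts $Q$ by $-t_w$ and glues it to $P$ along $[a_w,b_w]$, giving the support $[0,L-t_w]$. For $j\neq w$, pair $j$ becomes
$$[a_j,b_j]\leftrightarrow[c_j-t_w,\ d_j-t_w].\tag{2}$$
The extra pair becomes $[a_w,b_w-t_w]\leftrightarrow[c_w,b_w]$. This is the symmetric system (1).

In both cases we contract disjoint edges, each with exactly one end in $P$. So the orbits of $S$ and $RS$ correspond by homotopy equivalences that fix $P$ and are finite-to-one on vertices.

Every point to the right of $P$ lies in a right interval of $S$, so it can be moved left by at least $\min t_i$. Hence $P$ meets every orbit, and the systems are equivalent. Corresponding finite orbits have the same least point, which lies in $P$, so $e$ is preserved. ∎

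In a generic special system the $b_i$ are distinct, none equals $L/2$, and $c_i\ne d_j$ for all $i,j$. If there is no hole, the centre is covered. Thus $b_w>L/2$, which means $l_w>t_w$.

By (1) and (2), $RS$ is special. The change of the numbers $l_i,t_i$ is invertible over $\mathbb Z$, so their rational span still has dimension $2n-2$. Hence $RS$ is generic. This proves (a).

### Infinite runs

**Lemma 5.** Suppose that no $R^kS$ has a hole, and let $W$ be the set of pairs that win infinitely often. Then $|W|\ge2$, and one of the following holds.

1. For all large $k$, any two pairs in $W$ form a square in $R^kS$.
2. Every pair belongs to $W$, and the length of the support tends to zero.

*Proof.* Let $\tau_k$ be the translation of the winner at step $k$. Then $\sum\tau_k\le L$. Each $l_j$ and $t_j$ changes by at most $\tau_k$ at that step, so all of them converge, and $t_j\to0$ for $j\in W$. A winner keeps its positive translation, so one pair cannot win forever. Hence $|W|\ge2$.

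The winner maximizes $l_j-t_j=2b_j-L$. Let $p\ge0$ be the limit of this maximum. Then $l_j\to p$ for all $j\in W$. If $p>0$, the intervals of these pairs all approach one interval of length $p$, while their translations tend to zero. This gives the first alternative.

Let $p=0$, and suppose that some pair is outside $W$. The intervals of the pairs in $W$ shrink to the centre. Since no hole appears, some $j\notin W$ must satisfy $l_j-t_j\to0$.

Eventually $l_j$ is a positive constant. So, at every late step, both $t_j$ and $\sum_{i\in W}l_i$ decrease by exactly $\tau_k$. The quantity
$$t_j-l_j-\sum_{i\in W}l_i$$
is therefore eventually constant, and its limit is zero. Its vanishing contradicts genericity. Indeed, $t_j$ is a free coordinate if $j\ge3$, and $t_j=\sum_{i\ne j}l_i$ does not involve $l_j$ if $j\le2$.

So all pairs lie in $W$, and $L=\sum l_i\to0$. ∎

### Realization by the Rauzy induction

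For $0\le s<c_w$, define the *sweep* $S[s]$ by moving the right end of the support from $L$ to $L-s$ as follows. Whenever several right intervals end at the current right end, transmit the shorter ones along the longest. Then cut the singly covered end as far as the next $d_j$, or as far as $L-s$ if that comes first. Make no transmission at the final position. In particular $S[0]=S$.

Left intervals and transmitted intervals lie in $[0,b_w]$, and $b_w<L-s$, so the moving end never reaches them. Among the right intervals already reached, only the one with least $c_j$ remains untransmitted. It extends strictly past the next stopping position, because there is no hole and $c_i\neq d_j$. The sweep is therefore well defined. It depends on, and affects, only the pairs with $a_j<s$.

In $S[a_w]$ the support ends at $d_w$. Transmit along pair $w$ every other right interval that has not yet been transmitted. All of these lie in $[c_w,d_w]$. Then cut the support to $[0,b_w]$. Call the result $U(S)$.

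*Claim A. For every $0\le s<c_w$, the right Rauzy induction leads from $S[s]$ to $U(S)$.*

If $s\le a_w$, continue the sweep and then follow the definition of $U$. If $s>a_w$, the sweep beyond $a_w$ has already made some of the transmissions along $w$ and part of the final cut. Make the remaining transmissions and finish the cut.

Each cut ends at the nearest endpoint, so it is a reduction. For the last cut, note that a second interval ended at $d_w$ in $S[a_w]$, and its transmitted copy ends at $d_w-t_w=b_w$.

*Claim B. We have $U(S)=(RS)[a_w]$.*

All left intervals of $RS$ end strictly before $b_w=L'-a_w$, so $a_w$ is in the allowed range for a sweep of $RS$. If $a_j<a_w$, then $t_j>t_w$, so the two intervals in (2) keep their order. If $a_j\ge a_w$, both intervals of the new pair $j$ start at or after $a_w$.

The sweeps of length $a_w$ in $S$ and $RS$ therefore involve the same pairs. These have the same left intervals, and their right intervals differ by the shift $-t_w$. So the sweep of $RS$ is defined, even if $RS$ has a hole elsewhere, and it makes the same moves. Transmitted intervals land in the same places, and the one untransmitted interval is displaced by $-t_w$. The last stage of $U$ produces exactly this displacement, and changes the remaining pairs as $R$ does. This proves Claim B.

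Consequently, as long as the iterates have no hole, the right Rauzy induction runs through
$$S\to U(S)\to U(RS)\to U(R^2S)\to\cdots.\tag{3}$$
There are three cases.

- **The winner of some $R^kS$ is pair 1 or 2.** Then $a_w=0$, so $U(R^kS)=R^{k+1}S$ is special.
- **A first hole appears, in $R^{k+1}S$.** By symmetry there is a hole in the left half of its support. A sweep neither removes nor covers this point, so $U(R^kS)$ has a hole.
- **Neither happens.** Then alternative 1 of Lemma 5 holds. Choose a large $k$ such that $R^kS$ and $R^{k+1}S$ have different winners $i$ and $j$. If $a_j\ge a_i$ in $R^{k+1}S$, the sweep giving $U(R^kS)$ affects neither pair. Otherwise $a_i\ge a_j$ in $R^{k+2}S$, and the sweep giving $U(R^{k+1}S)$ affects neither pair. So (3) contains a system with a square.

For $n=3$, pair 3 can win only finitely many times in a row. Up to the first special system or hole, (3) reduces the longer of pairs 1 and 2, then pair 3 repeatedly, and then the longer of pairs 1 and 2 again. Some of these stages may be absent. This is at most three generalized iterations, and (b) is proved.

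For (c), thinness implies $e(S)=0$. By Lemma 4 and (E2), this excludes holes and squares in all iterates. Their absence forces alternative 2 of Lemma 5, so $S$ is thin. Pair 1 then wins infinitely often, so (3) contains infinitely many special systems. ∎

## 4. Two covering lemmas

The idea behind Theorem 2 is to shorten a pair of a balanced system by $r$, which creates finite orbits, and then restore the lost length elsewhere. We show that some way of doing this leaves $e\ge cr$.

**Lemma 6.** There is $c>0$ with the following property. Let $V$ be a finite set with $|V|\ge k\ge1$. Take four sequences of $k$ edges on $V$, with loops and repetitions allowed. For $x\in\{0,\dots,k\}^4$, let $f(x)$ be the number of components of the graph formed by the first $x_j$ edges of sequence $j$, for $j=1,\dots,4$. Then $f(x)\ge ck$ for some $x$ with $\sum x_j=k$.

*Proof.* Otherwise there is a sequence of examples with $\max_{\sum x_j=k}f(x)=o(k)$. Call any such sequence *bad*. In a bad sequence $k\to\infty$ and $|V|=k+o(k)$. We write "almost all" for all but $o(k)$.

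Let $\tau_j(v)\le k$ be the number of initial edges of sequence $j$ that miss $v$. The vertex $v$ is isolated whenever $x_j\le\tau_j(v)$ for all $j$.

First, $\sum_j\tau_j(v)\le k+o(k)$ for almost all $v$. To see this, fix $K$ and round each $\tau_j(v)$ down to a multiple of $\lfloor k/K\rfloor$. If $\sum_j\tau_j(v)\ge k+4k/K$, the rounded vector dominates some $x$ with $\sum x_j=k$. There are boundedly many rounded vectors, and each such $x$ leaves only $o(k)$ vertices isolated.

Second, the first $s$ edges of a sequence meet at most $2s$ vertices. So the $i$-th smallest value of $\tau_j$ is at least $i/2-1$, and $\sum_v\tau_j(v)\ge k^2/4-o(k^2)$.

Summing over the four sequences shows that both estimates are asymptotically equalities. Thus, in every bad sequence:

1. $\sum_j\tau_j(v)=k+o(k)$ for almost all $v$;
2. each $\tau_j/k$ is asymptotically uniformly distributed on $[0,1/2]$.

Fix $i\in\{1,2,3\}$. Contract the first $s=\lfloor k/8\rfloor$ edges of sequence $i$, and truncate the other sequences to length $k-s$. This gives a bad sequence with parameter $k-s$. By property 2, only $o(k)$ of its vertices have $\tau_4\ge15k/32$, because $15/32>7/16$. Every original vertex with $\tau_i\ge s$ and $\tau_4\ge15k/32$ is such a vertex.

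In the original sequence, $k/16+o(k)$ vertices have $\tau_4\ge15k/32$. Almost all of them therefore have $\tau_1,\tau_2,\tau_3<k/8$ and $\tau_4\le k/2+o(k)$. For these, $\sum_j\tau_j\le 7k/8+o(k)$, contradicting property 1. ∎

On a tree, three choices suffice. The measure in the next proof adapts Gal's equal branch density distribution from the theory of search games [G].

**Lemma 7.** There is $c>0$ with the following property. Let $G$ be a finite metric tree of total length at least 1, and let $\gamma_1,\gamma_2,\gamma_3:[-1,1]\to G$ be 1-Lipschitz. Then there are $x_j\in\frac1{96}\mathbb Z_{\ge0}$ with $\sum x_j=1$ such that $G\setminus\bigcup_j\gamma_j[-x_j,x_j]$ has length at least $c$.

*Proof.* By retracting onto a subtree, we may assume that $G$ has length 1. Root it at a centroid, that is, a point whose complementary components all have length at most $1/2$.

Send a unit mass outward from the root. At the root and at each branch point, divide it in proportion to the total lengths of the outgoing branches. For $z$ inside an edge, let $p(z)\le1/2$ be the mass passing through $z$, and let $B_z$ be the part of the tree beyond $z$.

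The *level* $\rho(z)=|B_z|/p(z)$ extends continuously to $G$. It equals 1 at the root and 0 at the leaves, and it decreases along edges at rate $1/p$. Thus the length element is $p\,|d\rho|$, and the masses at almost every level sum to 1. Let $\nu$ be 18 times length measure on $\{\rho<1/18\}$. This is a probability measure, and $\nu(B_z)=p(z)$ whenever $\rho(z)>1/18$.

Let $\gamma$ be one of the paths. Extend it to $[-1,3]$ by a unit speed tour of the whole tree, and put
$$\tau(v)=\min\{|s|:\gamma(s)=v\}\le3.$$
Choose a time attaining this minimum, preferring the positive one. Let $N(z,v)$ count the visits to $z$ between time zero and that time. Length travelled is at most elapsed time, so
$$\tau(v)\ge\int_{1/18}^1\ \sum_{\rho(z)=r}p(z)N(z,v)\,dr.\tag{4}$$

Fix a level $r>1/18$ that contains no vertex and does not contain $\gamma(0)$. Let $p_0$ be the mass of the branch $B_z$ at this level containing $\gamma(0)$, or zero if there is none. Outside that branch, let $\nu_+$ and $\nu_-$ be the masses of the points whose chosen times are positive and negative. Then $\nu_++\nu_-=1-p_0$.

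Order the other branches by their first entrance in positive time. Let $m_i$ be the part of $\nu_+$ in the $i$-th branch, which is at most the mass of that branch. To reach a point of this part, the path must leave its starting branch, if any, enter and leave the first $i-1$ branches, and enter the $i$-th. The contribution of positive times to the $\nu$-average of the sum in (4) is therefore at least
$$\sum_i m_i\bigl(p_0+2(m_1+\dots+m_{i-1})+m_i\bigr)=p_0\nu_++\nu_+^2.$$
The same holds for negative times. The total is at least
$$p_0(1-p_0)+\tfrac12(1-p_0)^2=\tfrac12(1-p_0^2)\ge\tfrac38.$$
Hence $\int\tau\,d\nu\ge17/48$.

For the three paths, $\tau_1+\tau_2+\tau_3$ has mean at least $17/16$ and is at most 9. So it is at least $33/32$ on a set of $\nu$-measure at least $1/288$. For $v$ in this set, rounding down gives $x_j\in\frac1{96}\mathbb Z_{\ge0}$ with $x_j\le\tau_j(v)$ and $\sum x_j=1$. There are at most $97^2$ such vectors, so one of them serves a set of length at least $(18\cdot288\cdot97^2)^{-1}$. Apart from the six points $\gamma_j(\pm x_j)$, that set is uncovered. ∎

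A pair has two *ends*. Moving an end outward means increasing $b_i,d_i$ together, or decreasing $a_i,c_i$ together. This does not change the translations.

**Proposition 8.** There is an absolute $c>0$ with the following property. Let $S_0$ be independent, with $r=L-\sum l_i>0$.

(a) Choose four ends, each of which can move outward by more than $r$ within the support. They can be moved outward by amounts with sum $r$ so that the resulting system has $e\ge cr$.

(b) Suppose $S_0$ is symmetric, and choose three pairs with $a_j>r$. Their intervals can be lengthened about their midpoints, by amounts with sum $r$, so that the resulting system has $e\ge cr$.

*Proof.* It suffices to prove the conclusions for rational systems. We can then approximate $S_0$, pass to a convergent subsequence of the chosen amounts, and apply Lemma 3 at the limit.

For (a), let $V$ be the set of components of the cell graph. Then $|V|\ge k=r/u$. Moving an end outward adds a sequence of edges, so Lemma 6 applies.

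For (b), choose the mesh $u$ so that $r/192$, all endpoints and all midpoints are multiples of $u$. Fold the support about its midpoint. Then fold the image of each left interval about its midpoint, working outward one cell at a time.

Each elementary step identifies two edges with a common initial vertex, or does nothing. In other words it is a Stallings fold, so the quotient $G$ remains a tree. There are $(L+\sum l_i)/2u$ steps, so $|G|\ge r/2$.

The translation of pair $i$ is the reflection of $[a_i,b_i]$ followed by the reflection of the support. Cells in one component of the cell graph thus have the same image in $G$. It follows that $e\ge|G|$, and the same inequality holds after any lengthening about midpoints by whole cells.

The points $a_j$ and $b_j$ have the same image in $G$. For each chosen pair, let $\gamma_j(s)$ be the image of $a_j+s$ for $s\le0$, and of $b_j+s$ for $s\ge0$. Lengthening the pair by $x_j$ at both ends causes further folds only among the edges of $\gamma_j[-x_j,x_j]$. Edges outside these three images stay distinct. Apply Lemma 7, rescaled by $r/2$. ∎

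## 5. Proof of Theorem 2

### Parameter spaces

Apart from a set of codimension one, the balanced family is a finite union of open polyhedral charts. In each, exactly one left interval starts at 0 and exactly one right interval ends at $L$. The other $2n-2\ge4$ ends move freely, subject to preservation of $\sum l_i$.

For a symmetric balanced system, number the pairs so that $a_1=0$. Put $T=t_1$ and move the origin to the centre of the support. The edges of pair 1 connect exactly the points that are congruent modulo $T$. So the orbits are the preimages of the orbits of a system on $\mathbb R/T\mathbb Z$. In it, pair $j\ge2$ identifies the arcs of length $l_j$ centred at $\pm t_j/2$. Hence
$$e(S)=E(t_1,\dots,t_n;\ l_2,\dots,l_n)$$
does not depend on $L$. The balance condition is $\sum_{j\ge2}l_j=T$.

Let $\mathcal P_n$ be the cone of positive parameters satisfying this condition. It has dimension $2n-2$. Locally we regard it as a chart of symmetric balanced systems, by fixing a large $L$ and setting $l_1=L-T$.

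Apart from systems with some $t_j=0$, the special family embeds linearly in $\mathcal P_n$, and the symmetric balanced family with $a_1=0$ embeds linearly in $\mathcal P_n\times\mathbb R$. It therefore suffices to treat $\mathcal P_n$ and the balanced charts.

### Reduction to a measure estimate

We will find an absolute $\kappa\in(0,1]$ such that, for every compact subset $K$ of a chart,
$$\operatorname{Leb}\{S\in K:e(S)\le\varepsilon\}\le C_K\,\varepsilon^\kappa.\tag{5}$$

This implies the theorem. Let $d$ be the dimension of the chart. Systems that are not independent lie in countably many hyperplanes. Let $Z$ be the set of independent systems in $K$ with $e=0$. By Lemma 3, almost every point in the $\rho$-neighbourhood of $Z$ has $e=O(\rho^{1/3})$. By (5), this neighbourhood has measure $O(\rho^{\kappa/3})$. So $Z$ has upper box dimension at most $d-\kappa/3$, and we can take $\delta=\kappa/3$.

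### Balanced systems, and $\mathcal P_n$ for $n\ge4$

In a balanced chart, select $m=4$ free ends. In $\mathcal P_n$, select the $m=3$ lengths $l_2,l_3,l_4$. Changing them by amounts with sum zero gives a family of $(m-1)$-dimensional affine slices, on each of which the translations are constant. Work in a small coordinate box adapted to these slices, and fix a slice of independent systems.

Consider a cube of side $\rho$ in the slice. Starting from its centre, shorten at one selected place by $r=\rho/4$, and apply Proposition 8. This gives a point of the cube with $e\ge c\rho/4$. By (E1), there is an absolute integer $M\ge2$ such that $e\ge c\rho/8$ throughout one of the $M^{m-1}$ equal subcubes.

Delete that subcube and repeat in each remaining one. After $k$ rounds the remaining proportion is $(1-M^{1-m})^k$, and every deleted point has $e\ge c\rho M^{1-k}/8$. This gives the bound (5) on each independent slice, uniformly and with an absolute exponent. Fubini's theorem gives (5) itself.

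Only $\mathcal P_3$ remains. It has just two variable lengths, and needs a different argument.

## 6. The estimate (5) for $\mathcal P_3$

### A renormalization with full branches

Write $h=l_2$, so that $l_3=T-h$. The circle description defines $E$ for all real $t_2,t_3$, and shows that it is invariant under
$$t_j\mapsto-t_j,\qquad t_j\mapsto t_j+2T,\qquad (t_2,t_3)\mapsto(T-t_2,\ T-t_3).$$
The last operation rotates the circle by half a turn. We ignore null sets from now on. On a compact set, finitely many compositions of these operations reduce us to $0<t_2,t_3<T<t_2+t_3$. Write
$$T=y+\eta+x,\qquad t_2=y+\eta,\qquad t_3=x+\eta.$$
The parameter space becomes
$$\mathcal C=\{(\lambda,h):\lambda=(y,\eta,x)\in\mathbb R_{>0}^3,\ 0<h<T\}.$$

If $h$ lies in the *gap* $(y,y+\eta)$, we stop. An arc around 0 of length $\min_{j=2,3}(t_j-l_j)$ is then uncovered, so
$$E\ge\min(h-y,\ y+\eta-h).\tag{6}$$

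If $h>y+\eta$, realize the system with $L=2T$. Pair 1 covers the support, and pair 2 is the winner. By Lemma 4, $E$ is unchanged on passing to
$$T'=x,\qquad h'=h-y-\eta,\qquad (t_2',t_3')=(y+\eta,\ x-y).$$
Put $\phi(z)=\operatorname{dist}(z,2x\mathbb Z)$. The first two symmetries turn the translations into $\phi(y+\eta)$ and $x-\phi(y)$. Apply the third if necessary. The new vector $\lambda'$ then lists the three segments into which $\phi(y)$ and $\phi(y+\eta)$ cut $[0,x]$. They are read from the left if $\phi(y)<\phi(y+\eta)$, and from the right otherwise. In particular $\eta'$ is the middle segment.

If $h<y$, exchange pairs 2 and 3 and proceed in the same way.

The *type* of a step records the side of the gap, the integers $\lfloor y/x\rfloor$ and $\lfloor(y+\eta)/x\rfloor$ (after the exchange, if any), and the order of the two cut points. Call the step a *fold* if the two integers differ. A step that is not a fold preserves $\eta$. Every step lowers $T$ by at least $\eta$, so a run with finitely many folds stops.

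For each type that occurs, the step is a linear volume-preserving bijection from its domain onto $\mathcal C$. Indeed, $\lambda'$ and the order determine $x$ and the two cut points, and the two integers then determine $y$ and $y+\eta$. The resulting $\eta$ is positive: this is automatic for a fold, and otherwise it is ensured by the order, which parity prescribes. Each of these coordinate changes has determinant $\pm1$.

### Weights

Give $\mathcal C$ the probability density proportional to $\exp(-T)$. On bounded sets it is comparable to Lebesgue measure. We use a distortion argument in the style of Kerckhoff [K].

After a given finite history of types, the initial value of $T$ is a linear form $q\cdot\lambda$ in the current lengths. Here $q=(q_y,q_\eta,q_x)$ is positive, and initially $q=(1,1,1)$. Conditionally on that history, $\lambda$ has density proportional to $T\exp(-q\cdot\lambda)$, and $h$ is uniform given $\lambda$.

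The law of $\lambda$ is a mixture of three product laws. In each, two of the variables $q_a\lambda_a$ have density $\exp(-s)$ and the third has density $s\exp(-s)$. Hence, conditionally on the history,
$$\mathbb P(\eta\le s)\le q_\eta s,\qquad \mathbb E\lambda_a\le\frac2{q_a},\qquad \mathbb P(\lambda_a\le\eta)\ge c_0\ \text{ if }q_\eta\le2q_a,\tag{7}$$
where $c_0>0$ is absolute.

Consider a step with $h>y+\eta$; the other side is symmetric. Let $n_a$ and $r_a$ count the crossings of the new segment $a$ by the paths $\phi|_{[0,y]}$ and $\phi|_{[y,y+\eta]}$. Then $y=n\cdot\lambda'$, $\eta=r\cdot\lambda'$ and $r_\eta\ge1$. The new weights are
$$q_a'=q_x+q_yn_a+q_\eta r_a.$$

These paths turn only at $0$ and $x$. So, for an outer segment $a$,
$$|r_a-r_\eta|=1,\qquad |n_a-n_\eta|\le1,\qquad |(n_a+r_a)-(n_\eta+r_\eta)|\le1.$$
It follows that $|q_a'-q_\eta'|$ equals $q_\eta$ or $|q_y-q_\eta|$.

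If $q_x,q_y\le2q_\eta$, this difference is at most $q_\eta\le q'_\eta$. The inequalities $q_x,q_y\le 2q_\eta$ therefore hold at all times, by induction. Since $r_a\ge1$ implies $q_a'\ge q_\eta$, we also obtain
$$q_\eta'\le2q_a'\qquad\text{whenever }r_a\ge1.\tag{8}$$
At a fold, $r_a\ge1$ for at least one outer segment.

Let $F_k$ be the event that at least $k$ folds occur. On $F_k$, let $\eta_k$ and $Q_k$ be the values of $\eta$ and $q_\eta$ just after the $k$-th fold, with $k=0$ referring to the initial values. Write $\mathbb P_k$ for probability conditional on the history through that fold.

### Many folds are unlikely

By (7) and (8), with $\mathbb P_k$-probability at least $c_0$ an outer length, say $y$, is at most $\eta$. Fix such a $\lambda$.

While $x>y+\eta$, a step to the right of the gap is not a fold, and it simply replaces $x$ by $x-y-\eta$. Thus the range of $h$ splits into $m\ge1$ gaps of length $\eta$, then $m$ intervals of length $y\le\eta$, and one interval of length at most $2\eta$. The gaps occupy at least a quarter of the range, and in them the run stops before another fold. Therefore
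$$\mathbb P(F_k)\le(1-c_0/4)^k.\tag{9}$$

### Short gaps after few folds are unlikely

On $F_{k+1}$, let $\lambda'$, $T'$ and $r$ refer to the $(k+1)$-st fold, and put $Y=\min(\eta_k,T')$. We have
$$Y\le2\sum_{a:\,r_a\ge1}\lambda_a'.$$
If all $r_a\ge1$, this follows from $Y\le T'$. Otherwise $r_\eta=1$ and all $r_a\le2$, and it follows from $\eta_k=r\cdot\lambda'$.

Condition on the history through this fold. By (7) and (8), the mean of $Y$ is at most $24/Q_{k+1}$. So
$$Y\le48/Q_{k+1}\quad\text{with conditional probability at least }1/2.\tag{10}$$

Now condition only on the history through the $k$-th fold, and on the vector $\lambda$ at that time. Carry out all steps that are not folds, for all $h\in(0,T)$ at once. Each interval reached has its own gap of length $\eta_k$. These gaps are disjoint, so at most $T/\eta_k$ intervals are reached.

The next fold enters one of the two sides of the gap in such an interval. The sides of length at most $s$ have total length at most $2sT/\eta_k$. Hence the event $F_{k+1}\cap\{Y\le s\}$ has probability at most $2s/\eta_k$; this bound is trivial if $\eta_k\le s$. Splitting according to whether $\eta_k\le\sqrt{s/Q_k}$ and using (7), we get
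$$\mathbb P_k(F_{k+1},\ Y\le s)\le3\sqrt{sQ_k}.$$

Together with (10), this gives, for every $A\ge1$,
$$\mathbb P_k(F_{k+1},\ Q_{k+1}\ge AQ_k)\le2\,\mathbb P_k\Bigl(F_{k+1},\ Y\le\frac{48}{AQ_k}\Bigr)\le6\sqrt{48/A}.$$
So the conditional mean of $\mathbf 1_{F_{k+1}}(Q_{k+1}/Q_k)^{1/4}$ is at most an absolute constant $C>1$. By induction, $\mathbb E[\mathbf 1_{F_k}Q_k^{1/4}]\le C^k$. Using (7) once more,
$$\mathbb P(F_k,\ \eta_k\le s)\le\mathbb E\bigl[\mathbf 1_{F_k}\min(1,Q_ks)\bigr]\le C^ks^{1/4}.\tag{11}$$

### Conclusion

Suppose $E\le\varepsilon$, and fix $k$. By (6), one of three things happens:

- $F_k$ occurs;
- for some $j<k$, $F_j$ occurs and $\eta_j\le\sqrt\varepsilon$;
- the run stops in a gap longer than $\sqrt\varepsilon$, with $h$ within $\varepsilon$ of an end of the gap.

Since $h$ is conditionally uniform in the gap, the last event has probability at most $2\sqrt\varepsilon$. By (9) and (11),
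$$\mathbb P(E\le\varepsilon)\le(1-c_0/4)^k+kC^k\varepsilon^{1/8}+2\sqrt\varepsilon.$$
Take $k=\lfloor\log(1/\varepsilon)/(16\log C)\rfloor$. The right side is then $O(\varepsilon^\kappa)$ for an absolute $\kappa>0$. This proves (5) for $\mathcal P_3$, and completes the proof of Theorem 2. ∎
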